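\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
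\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{COR}[theo]{Corollary}
\newtheorem{PROP}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title[Frobenius liftable complete intersections]
{Frobenius liftability of complete intersections regular in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Over an algebraically closed field of any positive characteristic, we prove that a complete intersection singularity which is regular in codimension two is Frobenius liftable modulo $p^2$ exactly when it is toric. This extends the classification of the isolated case by Kawakami and Takamatsu. The singular hypersurfaces that occur are $x_1\cdots x_a=y_1\cdots y_b$. We deduce that a Frobenius liftable pair on a smooth variety has normal crossings, and we classify the Frobenius liftable hypersurfaces $xy=g$ in every dimension. The hypothesis in codimension two is sharp: we give a strongly $F$-regular Frobenius liftable hypersurface which has no finite toric cover.
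\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$. We call a complete local $k$-algebra $R$ \emph{$F$-liftable} if it is the reduction modulo $p$ of a flat complete local $W_2(k)$-algebra with an endomorphism that induces Frobenius on both $W_2(k)$ and $R$. The basic examples are the toric singularities, where one raises each monomial to its $p$-th power.

Among complete intersections, few other examples are expected. Zdanowicz \cite{Zda} showed that ordinary double points of dimension at least four are not $F$-liftable when $p$ is odd. Kawakami and Witaszek \cite{KW} classified the isolated rational hypersurface singularities of dimension at least three in characteristic zero with $F$-liftable reductions for infinitely many primes. In a fixed characteristic, Kawakami and Takamatsu \cite{KT} proved that an $F$-liftable isolated complete intersection of dimension at least three is regular or a three-dimensional ordinary double point. For surfaces, see \cite{KTs,KTc}.

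Our main result allows the singular locus to be arbitrary of codimension at least three.

\begin{theo}\label{thm:main}
Let $R$ be a complete local complete intersection $k$-algebra with residue field $k$ which is regular in codimension two. The following conditions are equivalent.
\begin{enumerate}[(1)]
\item $R$ is $F$-liftable.
\item $R$ is toric.
\item $R$ is obtained from a power series ring by finitely many operations
\[
A\longmapsto A[[x,y]]/(xy-g),
\]
where $g\ne1$ is a monomial of the toric ring $A$ such that $A/(g)$ is reduced.
\end{enumerate}
\end{theo}

The new implication is (1)$\Rightarrow$(2). The passage from (2) to (3) uses Nakajima's description of toric complete intersections \cite{Nak}, and leaves finitely many singularities in each dimension. We assume nothing about $p$, and $R$ is not assumed to be graded, rational or log terminal. Terminal singularities are regular in codimension two \cite[Corollary 2.30]{Kol}, so the theorem covers terminal complete intersections of every dimension.

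\begin{COR}\label{cor:main}
Let $R$ be as in Theorem \ref{thm:main}, $F$-liftable and not regular. Then the singular locus of $R$ has codimension exactly three. If $R$ is a hypersurface, then
\[
R\cong k[[x_1,\dots,x_a,y_1,\dots,y_b,z_1,\dots,z_l]]/(x_1\cdots x_a-y_1\cdots y_b)
\]
for some $a,b\ge2$ and $l\ge0$.
\end{COR}

A characteristic zero analogue of the first assertion is announced in the introduction of \cite{KW}.

We give two applications. The first was proved for $n=2$ in \cite{KT}.

\begin{theo}\label{thm:xy}
Let $B=k[[z_1,\dots,z_n]]$ and $0\ne g\in\m_B$. The ring $B[[x,y]]/(xy-g)$ is $F$-liftable if and only if, in suitable formal coordinates,
\[
g=uH^pz_1^{a_1}\cdots z_n^{a_n},\qquad u\in B^\times,\quad H\in B,\quad 0\le a_i<p.
\]
\end{theo}

Kawakami, Sarkar and Witaszek \cite{KSW} proved that an $F$-liftable pair $(\mathbb P^n,D)$ is toric. The second application is a local counterpart of their theorem. In codimension two it follows from $F$-purity \cite[Remark 2.3]{KSW}.

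\begin{COR}\label{cor:nc}
Let $D$ be a reduced divisor on a smooth variety $X$ over $k$. If $(X,D)$ is $F$-liftable in the sense of \cite[Definition 2.2]{KSW}, then $D$ has normal crossings.
\end{COR}

One might hope to replace regularity in codimension two by normality, at the cost of allowing finite quotients of toric singularities; compare the speculation in the introduction of \cite{KW}. In a fixed characteristic this fails even for strongly $F$-regular hypersurfaces.

\begin{PROP}\label{prop:sharp}
Let $H(z_1,z_2,z_3)$ be a cubic form defining an ordinary elliptic curve. The ring
$R=k[[x,y,z_1,z_2,z_3]]/(xy-H^p)$
is $F$-liftable and strongly $F$-regular, but no module-finite extension of $R$ is toric.
\end{PROP}

Apart from Theorem \ref{thm:xy}, we do not classify the $F$-liftable complete intersections that are singular in codimension two.

As in \cite{KT}, the proof of Theorem \ref{thm:main} starts from the split injection $\xi\colon\Omega_R\to F_*\Omega_R$ of \cite{BTLM}. We use it to construct vector fields. Let $\rho$ be the retraction of $\xi$. Because $\Omega_R$ has projective dimension at most one, the operator $u\mapsto\rho u\xi$ preserves the endomorphisms of $\Omega_R$ that factor through a free module, that is, those of the form $\sum v_j\otimes dx_j$ with $v_j$ derivations. This operator extracts $p$-th roots of coefficients, and so it turns vector fields vanishing to high order into vector fields with nonzero linear part. We also show that all derivations are integrable, so that these linear parts are controlled by a maximal torus of automorphisms of $R$. By induction, $R$ is toric at its non-closed points. Extending the toric vector fields along an invariant curve then shows that the maximal torus has dimension $\dim R$.

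\subsection*{Notation and conventions}
Complete local $k$-algebras are Noetherian with residue field $k$. We write $\Omega=\Omega_R$ for the K\"ahler differentials, which agree with the continuous ones \cite[Section 2.1]{KT}, and $\Theta=\Theta_R=\Hom_R(\Omega,R)$ for the derivations. An additive map $\varphi$ is \emph{$p$-linear} if $\varphi(ax)=a^p\varphi(x)$, and \emph{$p^{-1}$-linear} if $\varphi(a^px)=a\varphi(x)$. Such maps extend to localizations. We call $R$ \emph{toric} if $R\cong k[[\sigma^\vee\cap M]]$ for a strictly convex rational polyhedral cone $\sigma$ of full dimension.

An action of a torus $T$ on $R$ is a compatible system of algebraic actions on the rings $R/\m^i$. Then $R$, $\Omega$ and $\Theta$ are the products of their weight spaces. Stable ideals have homogeneous generators, and their minimal primes are stable.

\section{Differentials and Cartier sections}

\subsection{Cartier sections}
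For every $R$ there is a $p$-linear inverse Cartier map $C^{-1}\colon\Omega\to\Omega/dR$ with $C^{-1}(da)=a^{p-1}da$.

\begin{defn}
A \emph{Cartier section} of $R$ is a $p$-linear map $\xi\colon\Omega\to\Omega$ lifting $C^{-1}$. We call $R$ \emph{admissible} if it is a complete intersection, is regular in codimension two, and has a Cartier section.
\end{defn}

The lifting condition may be checked on generators of $\Omega$.

\begin{lem}\label{lem:section}
Let $R$ be a complete local $k$-algebra.
\begin{enumerate}[(1)]
\item If $R$ is $F$-liftable, then it has a Cartier section.
\item If $R[[t]]$ is admissible, then so is $R$.
\item If $R$ has a Cartier section and a torus acts on $R$, then there is an \emph{equivariant} Cartier section, that is, one multiplying weights by $p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $\widetilde F(\tilde a)=\tilde a^p+p\,\delta(\tilde a)$ with $\delta(\tilde a)\in R$. Changing the lift $\tilde a$ of $a$ changes $\delta(\tilde a)$ by a $p$-th power. As $\widetilde F$ is a ring homomorphism, $a\mapsto a^{p-1}da+d\delta(\tilde a)$ is a derivation $R\to F_*\Omega$. It defines the usual divided differential $\xi=d\widetilde F/p$.

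(2) The conditions on the singularities descend along $R\to R[[t]]$. A Cartier section is obtained by composing with the maps induced by $R\to R[[t]]\to R$.

(3) Send a form $\alpha$ of weight $\psi$ to the component of $\xi(\alpha)$ of weight $p\psi$, and extend by continuity.
\end{proof}

In the rest of this section, $R$ is admissible of dimension $d$, with Cartier section $\xi$. Write $R=S/(f_1,\dots,f_c)$, where $S=k[[x_1,\dots,x_n]]$ and $n=d+c$. Then $R$ is a normal domain, and the Jacobian matrix $J$ gives a resolution
\begin{equation}\label{eq:res}
0\longrightarrow R^c\xrightarrow{J^{\mathsf t}}R^n\longrightarrow\Omega\longrightarrow0.
\end{equation}
Hence $\Omega$ has depth at least two at every singular prime, so it is reflexive.

On the regular locus $U$, extend $\xi$ multiplicatively to forms of all degrees. Its values are closed, and $C\xi=\id$ for the Cartier operator $C$. Following \cite{BTLM}, define $p^{-1}$-linear maps $\rho\colon\Omega\to\Omega$ and $\rho_0\colon R\to R$ by
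\begin{equation}\label{eq:rho}
\rho(\alpha)\wedge\beta=C(\alpha\wedge\xi\beta),\qquad \rho_0(a)\eta=C(a\,\xi\eta),
\end{equation}
where $\beta$ and $\eta$ are local sections of $\Omega_U^{d-1}$ and $\Omega_U^d$. These formulas define the maps on $U$, and reflexivity extends them. Since $\rho=C$ on closed forms, we have
\begin{equation}\label{eq:rhoid}
\rho\xi=\id,\qquad \rho(\dlog a)=\dlog a\quad(a\ne0),\qquad \rho_0(1)=1.
\end{equation}

\subsection{An operator on endomorphisms}
For $v\in\Theta$ and $\alpha\in\Omega$, let $v\otimes\alpha$ be the endomorphism $\beta\mapsto v(\beta)\alpha$ of $\Omega$. Let $\cP\subseteq\End_R(\Omega)$ be the set of finite sums of these. Consider the $p^{-1}$-linear map
\[
\kappa\colon\End_R(\Omega)\longrightarrow\End_R(\Omega),\qquad \kappa(u)=\rho\circ u\circ\xi.
\]

\begin{prop}\label{prop:key}
For every $\alpha\in\Omega$ there are $p^{-1}$-linear maps $\varphi_j\colon R\to R$ such that $\rho(a\alpha)=\sum_j\varphi_j(a)\,dx_j$ for all $a\in R$. In particular, $\kappa(\cP)\subseteq\cP$.
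\end{prop}

\begin{proof}
The ring $R$ is Gorenstein and $F_*R$ is maximal Cohen--Macaulay, so $\Ext^1_R(F_*R,R^c)=0$. By \eqref{eq:res}, the $R$-linear map $F_*R\to\Omega$, $a\mapsto\rho(a\alpha)$, lifts to $R^n$. This gives the $\varphi_j$. For $v\in\Theta$, the maps $\varphi_jv\xi\colon\Omega\to R$ are $R$-linear, and $\kappa(v\otimes\alpha)=\sum_j(\varphi_jv\xi)\otimes dx_j$.
\end{proof}

\begin{lem}\label{lem:Freg}
A nonzero ideal $\mathfrak c$ which is stable under all $p^{-1}$-linear maps $R\to R$ is the unit ideal.
\end{lem}

\begin{proof}
Stability under $\rho_0$ shows that $\mathfrak c$ is radical. Proposition \ref{prop:key} gives $\rho(\mathfrak c\Omega)\subseteq\mathfrak c\Omega$, so $da=\rho(a^{p-1}da)\in\mathfrak c\Omega$ for $a\in\mathfrak c$. If $Q$ were a minimal prime of $\mathfrak c$, we would get $\Omega\otimes k(Q)=\Omega_{k(Q)}$. The first space has dimension at least $d$, and the second has dimension $\dim R/Q<d$.
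\end{proof}

\subsection{Non-closed points}\label{ss:points}
Let $P$ be a prime of $R$, let $K$ be an algebraic closure of $k(P)$, and let $\bar x_i\in K$ be the image of $x_i$. Consider the Taylor expansion
\[
S\longrightarrow S[[y_1,\dots,y_n]]\longrightarrow K[[y_1,\dots,y_n]],\qquad x_i\longmapsto x_i+y_i\longmapsto\bar x_i+y_i,
\]
and put $R^P=R\otimes_SK[[y_1,\dots,y_n]]$.

Since $k(P)$ is separable over $k$, a regular system of parameters of $S_P$ has linearly independent differentials at $P$. It therefore maps to part of a regular system of parameters of $K[[y]]$. Thus $R_P\to R^P$ is faithfully flat, and $R^P$ is a complete intersection $K$-algebra of dimension $d$. Taylor expansion commutes with partial derivatives, so
\[
\Omega_{R^P}=\Omega\otimes_RR^P,\qquad\Theta_{R^P}=\Theta\otimes_RR^P.
\]
By the Jacobian criterion and flatness, $R^P$ is regular in codimension two. The $p$-linear extension of $\xi$ is a Cartier section. Hence $R^P$ is admissible, and by \eqref{eq:rho} its maps $\rho_0$, $\rho$, $\kappa$ extend those of $R$.

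If a torus acts on $R$ and trivially on $R/P$, choose the $x_i$ homogeneous and give $y_i$ the weight of $x_i$. This extends the action to $R^P$, and an equivariant $\xi$ remains equivariant.

The next proof uses forms fixed by $\xi$, a device from \cite{AWZ}.

\begin{lem}\label{lem:nonvanishing}
If $P\ne\m$, then some derivation of $R^P$ does not preserve the maximal ideal. Equivalently, the ideal $\mathfrak a=\sum_{v\in\Theta}v(\Omega)$ is not contained in $P$.
\end{lem}

\begin{proof}
Choose $a_0\in R$ with $da_0\ne0$ in $\Omega_{k(P)}$. By induction on $h$, one has $\xi^h(da_0)=\sum_{i=0}^ha_i^{p^{h-i}-1}da_i$ for suitable $a_i\in R$. The $h$-th iterate of the Cartier operator of $k(P)$ sends the image of this form to $da_0$. So $\xi$ is not nilpotent on $\Omega\otimes_RK$, and it has a nonzero fixed vector there. Lift this vector to $\alpha_0\in\Omega_{R^P}$. The sequence $\xi^h(\alpha_0)$ converges to a nonzero form $\alpha$ with $\xi\alpha=\alpha$.

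The ideal $\{v(\alpha):v\in\Theta_{R^P}\}$ is nonzero. It is stable under every $p^{-1}$-linear map $\varphi$, because $\varphi(v(\alpha))=(\varphi v\xi)(\alpha)$. By Lemma \ref{lem:Freg} it contains $1$.
\end{proof}

\section{Derivations and torus actions}

\subsection{Integrability}
The obstructions to extending Hasse--Schmidt derivations lie in the first cotangent cohomology module; see for example \cite{Miy}. We control this module by a local version of the argument of \cite[Lemma 2.2 and Proposition 4.1]{KT}.

\begin{prop}\label{prop:integrable}
Let $R$ be admissible and $v\in\Theta$. There is a $k$-algebra homomorphism $\phi\colon R\to R[[\eps]]$ with $\phi(a)\equiv a+\eps v(a)\pmod{\eps^2}$.
\end{prop}

\begin{proof}
Put $\cT=\Ext^1_R(\Omega,R)=R^c/JR^n$. Duality for the finite Frobenius map gives $\Ext^1_R(F_*\Omega,R)\cong F_*\cT$. So the split surjection $\rho$ induces an injective $p$-linear map $\lambda\colon\cT\to\cT$. For a prime $Q$, let $H_Q$ be the largest submodule of finite length of $\cT_Q$. The iterate $\lambda^h$ maps $H_Q\cap Q\cT_Q$ into $H_Q\cap Q^{p^h}\cT_Q$, which is zero for large $h$ by the Artin--Rees lemma. Therefore
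\begin{equation}\label{eq:socle}
H_Q\cap Q\cT_Q=0.
\end{equation}

It suffices to lift any $k$-algebra map $\phi\colon R\to R[\eps]/(\eps^i)$ that is the identity modulo $\eps$ by one order. Choose lifts $\tilde x_j$ of the $\phi(x_j)$ and write $f_l(\tilde x)=\eps^ig_l$. A lift exists if the class $o\in\cT$ of $(g_l)$ vanishes. Suppose that $o\ne0$, and let $Q$ be minimal in its support. Then $o$ gives a nonzero element of $H_Q$. By \eqref{eq:socle}, it is nonzero in $\cT\otimes k(Q)$, and the annihilator of $H_Q$ is $QR_Q$.

Put $k_i=k[\eps]/(\eps^i)$. The $k_i$-automorphism of $R_Q\otimes k_i$ defined by $\phi$ acts semilinearly on $\cT_Q\otimes k_i$. It preserves the largest submodule of finite length, which is $H_Q\otimes k_i$, and hence its annihilator $QR_Q\otimes k_i$. So $\phi$ induces a map $k(Q)\to k(Q)\otimes k_i$. This lifts to $k(Q)\otimes k_{i+1}$, since $k(Q)$ is separable over $k$. We now have two maps $S\to k(Q)\otimes k_{i+1}$, one given by the $\tilde x_j$ and one killing the $f_l$. They differ by $\eps^i$ times a derivation $S\to k(Q)$. Thus the image of $(g_l)$ lies in $Jk(Q)^n$, a contradiction.
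\end{proof}

Zariski's classical argument now splits off a smooth factor.

\begin{cor}\label{cor:product}
If $R$ is admissible and some derivation does not preserve $\m$, then $R\cong R_1[[\eps]]$ with $R_1$ admissible.
\end{cor}

\begin{proof}
Take $t\in\m$ and $v\in\Theta$ with $v(t)$ a unit. The map $R\to(R/(t))[[\eps]]$ induced by $\phi$ sends $t$ to a unit times $\eps$, so it is surjective. Its source is a domain of the same dimension as its target, so it is bijective. Apply Lemma \ref{lem:section}(2).
\end{proof}

\subsection{Maximal tori}
The following two lemmas are standard, except for the last assertion of Lemma \ref{lem:tori}.

\begin{lem}\label{lem:dim}
Let a torus $T$ act on a complete local $k$-algebra $B$ which is a domain, and let $l$ be the rank of the group generated by the weights of $B$. Then $\dim B\ge\dim B^T+l$. If $B$ is normal, the action is faithful and $\dim T=\dim B$, then $B$ is toric with torus $T$.
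\end{lem}

\begin{proof}
The direct sum $B^{\gr}$ of the weight spaces is a finitely generated algebra over the complete local ring $B^T$, and $B$ is its completion at a closed point. The dimension formula \cite[Theorem 15.6]{Mat} gives $\dim B=\dim B^T+\operatorname{trdeg}_{B^T}B^{\gr}$. Elements with independent weights are algebraically independent over $B^T$, which proves the inequality. In the last case $B^T=k$, and $T$ has a dense orbit in $\Spec B^{\gr}$. So $B^{\gr}$ is a monoid algebra, and the monoid is saturated because $B$ is normal.
\end{proof}

Let $R$ be a normal complete local $k$-algebra. For fixed $i$, the images of the reduced algebraic groups $\Aut(R/\m^j)$ in $\Aut(R/\m^i)$ stabilize as $j$ grows. Let $G_i$ be the identity component of the stable image, and put $G=G_2\subseteq\mathrm{GL}(\m/\m^2)$. For $i\ge2$, the maps $G_{i+1}\to G_i$ are surjective, and their scheme-theoretic kernels are unipotent. These groups commute with extension of the algebraically closed ground field. A \emph{maximal torus of $R$} is a torus acting on $R$ that maps isomorphically onto a maximal torus of $G$.

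\begin{lem}\label{lem:tori}
Let a torus $T'$ act faithfully on $R$.
\begin{enumerate}[(1)]
\item The torus $T'$ lies in a maximal torus $T$ of $R$. Given an automorphism $\zeta$ of $R$ of finite order prime to $p$ commuting with $T'$, one can choose $T$ normalized by $\zeta$. The ring $R$ is toric if and only if $\dim T=\dim R$.
\item Every element of the centralizer $Z_G(T')$ is the linear part of an automorphism of $R$ commuting with $T'$.
\item Suppose that $R$ is admissible and that all derivations preserve $\m$. Then their linear parts lie in $\Lie G$. For each $T$-invariant derivation $v$ there is $\vartheta\in\Lie T$ such that $v-\vartheta$ is nilpotent on $\m/\m^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The centralizers $Z_i=Z_{G_i}(T')$ are connected, and the maps $Z_{i+1}\to Z_i$ are surjective \cite[11.12 and 11.14]{Bor}. This gives (2).

A semisimple automorphism of a linear algebraic group stabilizes a maximal torus \cite[Theorem 7.5]{Ste}. Choose a $\zeta$-stable maximal torus $T_2$ of $Z_2$, and inductively a $\zeta$-stable maximal torus $T_{i+1}$ of the reduced preimage of $T_i$ in $Z_{i+1}$. These contain the central torus $T'$, and the maps $T_{i+1}\to T_i$ are isomorphisms. Together with Lemma \ref{lem:dim}, this proves (1).

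For (3), integrate a derivation to $\phi$ by Proposition \ref{prop:integrable}. The ideal $\mathfrak a$ of Lemma \ref{lem:nonvanishing} is $\m$-primary. It is the trace ideal of $\Omega$, so $\phi(\mathfrak a)\subseteq\mathfrak a[[\eps]]$. As $k[[\eps]]$ is reduced, it follows that $\phi(\m)\subseteq\m[[\eps]]$. Thus $\phi$ gives a $k[[\eps]]$-point of every reduced group $\Aut(R/\m^j)$, and hence of $G$. Its tangent vector is the linear part of the derivation. Finally, $(\Lie G)^T=\Lie Z_G(T)$, and $Z_G(T)$ is the product of $T$ and a unipotent group.
\end{proof}

\section{Cartier sections of toric rings}

An arbitrary Cartier section of a toric ring need not respect the toric structure. We show that it does respect a suitable monomial valuation.

\begin{notation}\label{not:toric}
Let $A=k[[\Sigma]]$ be admissible and toric, with $\Sigma=\sigma^\vee\cap M$. Write $N$ for the dual lattice, $\nu_i\in N$ $(i\in I)$ for the primitive ray generators of $\sigma$, and $\chi^m$ for the monomials. An element $\theta\in N$ defines the derivation $\chi^m\mapsto\langle m,\theta\rangle\chi^m$. Fix a subtorus $T'$ of the torus of $A$, let $M'\subseteq M$ be the group of characters trivial on $T'$, and put
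\[
\Lambda=\{\mu\in M':\langle\mu,\nu_i\rangle<0\text{ for at most one }i\}.
\]
An \emph{invariant variable} is a monomial $\chi^m$ such that $m\in M'$ takes the value $1$ on one $\nu_i$ and $0$ on all the others. Let $y_1,\dots,y_r$ be the invariant variables, and let $\q$ be the ideal generated by the monomials that are not products of them. Then $A/\q=k[[y_1,\dots,y_r]]$.

We call $w\in N$ \emph{adapted} if it is nonnegative on $\Sigma\cup\Lambda$ and if, for $m\in\Sigma$, one has $\langle m,w\rangle>0$ exactly when $\chi^m\in\q$.
\end{notation}

\begin{lem}\label{lem:adapted}
An adapted $w$ exists. If $r=0$, it can be chosen with the following property:
\begin{itemize}
\item[$(*)$] if $\Lambda\cap w^\perp\ne\{0\}$, then $\sigma^\vee$ has a two-dimensional face whose span contains a nonzero element of $M'$.
\end{itemize}
\end{lem}

\begin{proof}
We first show that every irreducible element $m$ of $\Sigma$ lies on a ray of $\sigma^\vee$. For $m'$ in the smallest face containing $m$, the form $\chi^m\dlog\chi^{m'}$ is regular in codimension one, so it lies in the reflexive module $\Omega_A$. But the degree $m$ part of $\Omega_A$ is spanned by $d\chi^m$. So the face has dimension one.

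Embed $M$ in $\mathbb Q^I$ by means of the $\nu_i$, and let $\beta_i\in\mathbb Q^I/M'_{\mathbb Q}$ be the classes of the standard basis vectors. If $\beta_i=0$, there is a primitive $m\in M'$ which is positive on $\nu_i$ and zero on the other $\nu_j$. It spans the only ray of $\sigma^\vee$ outside $\nu_i^\perp$. Some irreducible element of $\Sigma$ has value $1$ on $\nu_i$, and this must be $m$. Thus the indices with $\beta_i=0$ correspond exactly to the invariant variables.

Choose finitely many linear forms $\ell$, integral on the $\beta_i$ and spanning the dual space, such that any two nonzero $\beta_i$ which are not positively proportional have opposite signs under some $\ell$. Put
\[
\|\beta\|=\sum_\ell|\ell(\beta)|,\qquad w=\sum_i\|\beta_i\|\,\nu_i.
\]
Then $w$ has the required values on $\Sigma$. Let $\mu\in\Lambda$ have values $\mu_i=\langle\mu,\nu_i\rangle$, with $\mu_j<0$. Then $|\mu_j|\beta_j=\sum_{i\ne j}\mu_i\beta_i$, and the triangle inequality gives $\langle\mu,w\rangle\ge0$. So $w$ is adapted.

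Suppose that $r=0$ and $0\ne\mu\in\Lambda\cap w^\perp$. Then some $\mu_j$ is negative, and the triangle inequality is an equality. So some $\beta_i$ with $i\ne j$ is a positive multiple of $\beta_j$. This gives $\mu'\in M'$ which is positive on $\nu_i$, negative on $\nu_j$, and zero on the other ray generators. Choose $m$ on a ray of $\sigma^\vee$ with $\langle m,\nu_j\rangle>0$. Let $\Phi$ be the face cut out by those $\nu_l$, $l\ne i$, that vanish on $m$. Then $\dim\Phi\le2$, and $\Phi$ contains $m$ and $m+\epsilon\mu'$ for small $\epsilon>0$. These are linearly independent, since $\mu'$ takes both signs. This proves $(*)$.
\end{proof}

Fix an adapted $w$. Let $\val$ be the valuation of $A$ given by $\val(\sum c_m\chi^m)=\min\{\langle m,w\rangle:c_m\ne0\}$. For a form, $\val$ is the least valuation of its coefficients with respect to the forms $\dlog\chi^m$, with $m$ in a basis of $M$, and their exterior products. The elements of $\Omega_A$ of valuation at least $i$ are generated by the forms $\chi^{m'}d\chi^m$ with $m,m'\in\Sigma$ and $\langle m+m',w\rangle\ge i$. In particular, those of positive valuation form the kernel of $\Omega_A\to\Omega_{A/\q}$.

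For any complete local $k$-algebra $R$ with an action of $T'$, let $\bb_j(R)$ be the ideal generated by the elements of nonzero $T'$-weight and by the $j\times j$ determinants $\det(v_i(a_l))$ with $v_i\in\Theta^{T'}$ and $a_l\in R$. We put $\bb_0(R)=R$.

\begin{lem}\label{lem:val}
Let $\xi$ be a $T'$-equivariant Cartier section of $A$, and let $0\ne\alpha\in\Omega_A$ and $a\in A$.
\begin{enumerate}[(1)]
\item $\val(\xi\alpha)\ge p\val(\alpha)$, \ $\val(\rho\alpha)\ge\val(\alpha)/p$, \ and $\val(\rho_0a)\ge\val(a)/p$.
\item If $\theta\in N$ vanishes on $\Lambda\cap w^\perp$, then $\val\bigl(\theta(\xi\alpha)-\theta(\alpha)^p\bigr)>p\val(\alpha)$.
\item The $T'$-invariant derivations preserve $\q$. Moreover, $\bb_r(A)=A$ and $\bb_{r+1}(A)=\q$.
\end{enumerate}
\end{lem}

\begin{proof}
The computation is modelled on Demazure's description of roots \cite{Dem}. The form $\xi(\dlog\chi^m)-\dlog\chi^m$ is exact once the monomials are inverted. Hence
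\begin{equation}\label{eq:expansion}
\xi(\dlog\chi^m)=\dlog\chi^m+\sum_{\mu\in M'\setminus pM}\ell_\mu(m)\,d\chi^\mu
\end{equation}
for additive maps $\ell_\mu\colon M\to k$. We claim that $\ell_\mu=0$ unless $\mu\in\Lambda$.

If $\langle m,\nu_i\rangle=0$, then $\dlog\chi^m$ is regular along the divisor of $\nu_i$, and so is its image under $\xi$. Thus $\ell_\mu$ vanishes on $M\cap\nu_i^\perp$ whenever $\langle\mu,\nu_i\rangle<0$. Suppose that $\mu$ is negative on at least two rays. The vertices of a polytope lying in an open half-space span a connected subgraph of its edge graph. So $\mu$ is negative on two generators $\nu_i,\nu_j$ spanning a face of $\sigma$. They are part of a basis of $N$, because $A$ is regular in codimension two. Hence $(M\cap\nu_i^\perp)+(M\cap\nu_j^\perp)=M$, and $\ell_\mu=0$.

The first inequality in (1) follows from the claim. The other two follow from \eqref{eq:rho}, since $C(\sum c_m\chi^m\eta)=\sum c_{pm}^{1/p}\chi^m\eta$ for the logarithmic volume form $\eta$. For (2), apply $\theta$ to \eqref{eq:expansion}. The terms $\theta(\chi^\mu)$ with $\mu\in\Lambda$ are zero or have positive valuation, and $\langle m,\theta\rangle^p=\langle m,\theta\rangle$ in $k$.

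For a $T'$-invariant derivation $v$, the same argument shows that $v(\dlog\chi^m)$ involves only monomials $\chi^\mu$ with $\mu\in\Lambda$. So $v$ preserves $\q$, and $\bb_{r+1}(A)\subseteq\q$. The derivations $\partial/\partial y_j$ show that $\bb_r(A)=A$. The ideal $\q$ is generated by the irreducible monomials $\chi^m$ other than the $y_j$. For such an $m$, take $\theta\in N$ with $\langle m,\theta\rangle=1$. The determinant of $\partial/\partial y_1,\dots,\partial/\partial y_r,\theta$ on $y_1,\dots,y_r,\chi^m$ is $\chi^m$. This proves (3).
\end{proof}

\section{Complete intersections regular in codimension two}

This section proves the following statement, from which Theorem \ref{thm:main} follows.

\begin{thm}\label{thm:admissible}
Every admissible algebra is toric.
\end{thm}

We argue by induction on the dimension, over all algebraically closed fields of characteristic $p$ at once. Let $R$ be admissible of dimension $d\ge1$. If some derivation does not preserve $\m$, then $R$ is toric by Corollary \ref{cor:product} and induction. By Lemma \ref{lem:nonvanishing}, this argument also shows that
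\begin{equation}\label{eq:induction}
R^P\text{ is toric for every prime }P\ne\m.
\end{equation}
We may therefore assume that all derivations of $R$ preserve $\m$. Fix a maximal torus $T$ of $R$, an equivariant Cartier section $\xi$, and homogeneous minimal generators $x_1,\dots,x_n$ of $\m$. We must prove that $\dim T=d$.

Cutting by homogeneous elements shows that every $T$-stable closed subset of positive dimension contains a $T$-stable irreducible curve. By Lemma \ref{lem:dim}, such a curve is fixed pointwise by a subtorus of codimension at most one. Call a subtorus $T'\subseteq T$ \emph{extremal} if it is maximal among the subtori whose fixed locus has positive dimension. Extremal subtori exist, and they satisfy $\dim T/T'\le1$.

\subsection{An invariant curve}

\begin{prop}\label{prop:curve}
Let $T'$ be extremal. Then $\dim T/T'=1$, and there is a $T$-stable prime $P\supseteq\bb_2(R)$ with $R/P=k[[t]]$, where $t\in R$ is homogeneous and its weight is not divisible by $p$ in the character group of $T$.
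\end{prop}

\begin{proof}
\emph{Step 1: a minimal stratum.}
Let $r\ge0$ be least such that $\bb=\bb_{r+1}(R)$ is contained in a prime other than $\m$. Let $Q\ne\m$ be any prime containing $\bb$. By \eqref{eq:induction} and Lemma \ref{lem:tori}(1), $R^Q$ has a toric structure whose torus contains $T'$. Choosing homogeneous generators of $\Theta$, we see that $\bb_j(R^Q)=\bb_j(R)R^Q$. By Lemma \ref{lem:val}(3) and the minimality of $r$, the ring $R^Q$ has exactly $r$ invariant variables, and $\bb R^Q=\q$. By faithful flatness, $R/\bb$ is regular at $Q$, its module of differentials is free of rank $r$ there, and $\Theta^{T'}$ preserves $\bb R_Q$ and generates the dual of that module.

Let $P$ be a minimal prime of $\bb$ and put $B=R/P$. It follows that $B$ has dimension $r\ge1$ and is regular away from its closed point. The prime $P$ is stable under $T$ and $\Theta^{T'}$. The image $\mathfrak d$ of $\Theta^{T'}$ in $\Theta_B$ is a $B$-submodule of finite colength.

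Let $\overline\Omega$ be the image of $\Omega$ in $\Omega_{k(P)}$. Apply Lemma \ref{lem:val}(1) to $R^P$. Since $PR^P=\q$, the kernel of $\Omega\to\overline\Omega$ consists of the forms of positive valuation. So $\xi$ and $\rho$ descend to $\overline\Omega$, and likewise $\rho_0$ descends to $B$. If $a$ lies in the maximal ideal of the normalization of $B$, then $a^{p^h}\in B$ for large $h$, and $a=\rho_0^h(a^{p^h})\in B$. Hence $B$ is normal.

\smallskip
\emph{Step 2: vector fields on the stratum.}
We claim that for every $a\in\m$ there are $v_1,\dots,v_n\in\Theta^{T'}$ with
\begin{equation}\label{eq:identity}
a\,db=\sum_jv_j(b)\,dx_j\quad\text{in }\overline\Omega,\qquad\text{for all }b\in R.
\end{equation}
The cokernel of $\mathfrak d\otimes\overline\Omega\to\End_B(\overline\Omega)$ has finite length. So for large $h$ some $u\in\cP$ induces multiplication by $a^{p^h}$ on $\overline\Omega$. By Proposition \ref{prop:key}, we can write $\kappa^h(u)=\sum v_j\otimes dx_j$ with $v_j\in\Theta$. This endomorphism induces multiplication by $a$, because $\rho\xi=\id$. As $T'$ acts trivially on $B$, we may replace the $v_j$ by their $T'$-invariant components.

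\smallskip
\emph{Step 3: $r\le2$.}
Let $Z=Z_G(T')$, and let $W\subseteq k^n=(\m/\m^2)^*$ be the reduced tangent cone of $B$. By Lemma \ref{lem:tori}(2), the connected group $Z$ preserves the tangent cone of $V(\bb)$. That cone has pure dimension $r$, and $W$ is a union of components of it. So $Z$ preserves $W$.

Let $0\ne\omega\in W$. A curve through $[\omega]$ in the blow-up of the closed point, not contained in the exceptional divisor, gives an arc $B\to k[[\tau]]$ with $(x_j)\mapsto\tau^i(\omega+O(\tau))$ for some $i\ge1$. The tangent space of $B$ at the generic point of the arc is an $r$-dimensional subspace of $k((\tau))^n$. Let $L$ be its intersection with $k[[\tau]]^n$. Choose a linear form $a$ in the $x_j$ with $a(\omega)=1$. Evaluate \eqref{eq:identity} for $b=x_1,\dots,x_n$ on $g\in L$, divide by $\tau^i$, and set $\tau=0$. The result is
\[
g(0)=\sum_jg_j(0)\,v_j^{\mathrm{lin}}(\omega),
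\]
where the linear parts $v_j^{\mathrm{lin}}$ lie in $\Lie Z$ by Lemma \ref{lem:tori}(3). Hence $\dim(\Lie Z)\omega\ge r$.

Since $T'$ is central in $Z$ and $\dim T/T'\le1$, a Borel subgroup $Z^+\supseteq T$ of $Z$ has codimension at most one. By Borel's fixed point theorem we may take the line $k\omega$ stable under $Z^+$. This gives $r\le2$. If $r=2$, then $T$ acts nontrivially on $k\omega$ and $Z\ne Z^+$. In that case the Weyl group of $Z$ acts by $-1$ on the characters of $T/T'\cong\Gm$, so $B$ has weights of both signs.

\smallskip
\emph{Step 4: $B$ is regular.}
For $r=1$ this follows from normality. Let $r=2$. Then $B^T\ne k$ is normal, so $B^T=k[[z]]$ by Lemma \ref{lem:dim}. Every nonzero homogeneous element has a nonzero invariant multiple, so each weight space is a free $k[[z]]$-module of rank at most one. Let $s$ be a quotient of homogeneous elements whose weight generates the group of weights. The weight spaces are then generated by Laurent monomials in $z$ and $s$. Thus $B$ is toric.

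If $B$ were singular, its monoid would have an irreducible element $m$ in the interior of the cone. For any lattice point $m'$ and large $h$, the form $\chi^{p^hm}\dlog\chi^{m'}$ lies in $\overline\Omega$. Applying $\rho^h$ and \eqref{eq:rhoid} gives $\chi^m\dlog\chi^{m'}\in\overline\Omega$. This is impossible, because the degree $m$ part of $\overline\Omega$ is spanned by $d\chi^m$.

\smallskip
\emph{Step 5: conclusion.}
Choose the homogeneous generators so that $B=k[[x_1,\dots,x_r]]$ and $P=(x_{r+1},\dots,x_n)$. For $i\le r$, equation \eqref{eq:identity} with $a=x_i$ gives a derivation $v_i$ inducing $x_i\,\partial/\partial x_i$ on $B$. We may replace it by its $T$-invariant component. By Lemma \ref{lem:tori}(3), some element of $\Lie T$ acts on $\m_B/\m_B^2$ as $x_i\,\partial/\partial x_i$. So the weights of $x_1,\dots,x_r$ are linearly independent modulo $p$. They are characters of $T/T'$, and hence $r=\dim T/T'=1$.
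\end{proof}

\subsection{The transversal slice}

\begin{notation}\label{not:slice}
Take $T'$, $P$ and $t$ as in Proposition \ref{prop:curve}, with $x_1=t$ and $P=(x_2,\dots,x_n)$. Write $T=T'\times\Gm$ so that $t$ has $\Gm$-weight $e>0$. Then $e$ is prime to $p$. Let $a_j$ be the $\Gm$-weight of $x_j$. Choose an $e$-th root $s$ of the unit $t$ in $R^P$, and put
\[
R'=R[s]=\bigoplus_{i=0}^{e-1}s^iR,\qquad \Theta'=\bigoplus_{i=0}^{e-1}s^i\Theta,\qquad z_j=s^{-a_j}x_j\quad(j\ge2).
\]
We let $T$ act on $R'$ and $\Theta'$, with $s$ fixed by $T'$ and of $\Gm$-weight one.

Take the equations $f_l$ homogeneous. Each monomial in $x_2,\dots,x_n$ then occurs in $f_l$ with at most one power of $t$, and $f_l$ is a power of $s$ times $f_l(1,z_2,\dots,z_n)$. Set
\[
A=k[[z_2,\dots,z_n]]/\bigl(f_l(1,z_2,\dots,z_n)\bigr)_l.
\]
The completion of $R_P[s]$ is $k((s))\mathbin{\widehat\otimes}A$, and $R^P=K[[y]]\mathbin{\widehat\otimes}A$ with $y=t-\bar t$.

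The ring $K\mathbin{\widehat\otimes}A$ is admissible of dimension $d-1$ by Lemma \ref{lem:section}(2), so it is toric. By flat descent and Lemma \ref{lem:tori}(1), the complete intersection $A$ is regular in codimension two and toric. The torus $T'$ acts faithfully on $A$. It commutes with the action of the $e$-th roots of unity given by $z_j\mapsto\zeta^{-a_j}z_j$. By Lemma \ref{lem:tori}(1), we may write $A=k[[\Sigma]]$ with a torus that contains $T'$ and is normalized by this cyclic group.

We use Notation \ref{not:toric} for $A$. Since $\bb_2(R)\subseteq P$, the only invariant variable of $R^P$ is $y$, and $A$ has none. Choose $w$ as in Lemma \ref{lem:adapted}. Replacing it by the sum of its conjugates, we may assume that it is invariant under the cyclic group. It is still adapted and still satisfies $(*)$.
\end{notation}

\begin{prop}\label{prop:slice}
The set $\Lambda\cap w^\perp$ spans $M'_{\mathbb Q}$.
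\end{prop}

\begin{proof}
The elements $\theta\in N$ vanishing on $\Lambda\cap w^\perp$ form a saturated sublattice containing the cocharacters of $T'$. So it suffices to prove that the image of each such $\theta$ in $N\otimes k$ lies in $\Lie T'$.

Extend $w$ and $\theta$ to $R^P$ by zero on $y$. The set $\Lambda$ of $R^P$ projects into the set $\Lambda$ of $A$. Hence Lemma \ref{lem:val} applies to $R^P$ with these $w$ and $\theta$, and $\q=PR^P$. For endomorphisms of $\Omega_{R^P}$, write $u\approx u'$ if $\val(u\alpha-u'\alpha)>\val(\alpha)$ for all $\alpha\ne0$. By Lemma \ref{lem:val}(1), $\kappa$ preserves this relation. By Lemma \ref{lem:val}(2) and \eqref{eq:rhoid},
\begin{equation}\label{eq:fixed}
\kappa(a^p\,\theta\otimes\dlog t)\approx a\,\theta\otimes\dlog t\qquad(a\in R^P).
\end{equation}

\smallskip
\emph{Step 1: there are $v_j\in\Theta'$ with $\sum_jv_j\otimes dx_j\approx\theta\otimes dt$.}
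The derivation $\theta$ is defined on the completion of $R_P[s]$. By flatness, it lies in the tensor product of $\Theta$ with this completion. The ring $R'[1/t]$ is dense in the completion, because $\dim R/P=1$. So we can approximate $\theta$ modulo an arbitrarily high power of $\q$ by elements of $\Theta'[1/t]$. We obtain $b\ge0$ and $\theta_0,\dots,\theta_{e-1}\in\Theta$ such that, for every $q=p^h>b$,
\[
u_q:=\sum_{i=0}^{e-1}s^{e(q-1-b)+i}\,\theta_i\otimes dt\ \approx\ t^q\,\theta\otimes\dlog t.
\]
For large $q$, each exponent of $s$ here is at least $q(e-1)$. Since $q$ is prime to $e$, it can be written as $qj+el$ with $0\le j<e$ and $l\ge0$. By Proposition \ref{prop:key},
\[
\kappa^h(s^{qj}t^l\theta_i\otimes dt)=s^j\kappa^h(t^l\theta_i\otimes dt)\in s^j\cP.
\]
So $u=\kappa^h(u_q)$ has the form $\sum v_j\otimes dx_j$ with $v_j\in\Theta'$, and $u\approx\theta\otimes dt$ by \eqref{eq:fixed}.

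\smallskip
\emph{Step 2: extracting a vector field.}
The module $E=P/P^{(2)}$ is free over $k[[t]]$, and
\[
R/P^{(2)}=k[[t]]\oplus E,\qquad E\otimes_{k[[t]]}k((s))=k((s))\otimes_k\m_A/\m_A^2.
\]
The filtration of the last space by $\val$ is stable under the Galois group of $k((s))/k((t))$, by the invariance of $w$. So it comes from a filtration of $E$ by direct summands. Choose a basis of $E$ adapted to this filtration. Let $\partial$ be the derivation of $k[[t]]\oplus E$ that kills the basis and restricts to $d/dt$ on $k[[t]]$.

By base change, $\partial$ gives a linear map $\Omega_{R^P}\to R^P/\q^2$. Put $I_i=\{a\in R^P:\val(a)\ge i\}$. The corresponding derivation sends $I_i$ into $(I_i+\q^2)/\q^2$. By the description of generators before Lemma \ref{lem:val}, the same holds for all forms of valuation at least $i$. Choose lifts $g_j\in R$ of $\partial(x_j)$, and put $v=\sum g_jv_j\in\Theta'$. Then $v(a)\equiv\partial(u(da))$ modulo $\q^2$. Since $\partial(t)=1$, we get
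\[
v(a)\equiv\theta(a)\pmod{I_{i+1}+\q^2}\qquad(a\in I_i).
\]
Thus $v(R)\subseteq PR'$. Moreover, $v$ induces a $k[[s]]$-linear endomorphism of $E'=E\otimes_{k[[t]]}k[[s]]$, and on $E'[1/s]$ the difference $v-\theta$ strictly raises the filtration. The filtration and $\theta$ are $T$-invariant. So these properties persist when $v$ is replaced by its $T$-invariant component, as we now do.

\smallskip
\emph{Step 3: comparing eigenvalues.}
Let $v^0\in\Theta$ be the coefficient of $s^0$ in $v$. It is $T$-invariant, and $v^0(R)\subseteq P$. By Lemma \ref{lem:tori}(3), there is $\vartheta\in\Lie T$ with $v^0-\vartheta$ nilpotent on $\m/\m^2$. As $v^0(t)\in P$, we have $\vartheta(t)=0$. Since $p\nmid e$, this means that $\vartheta\in\Lie T'$.

The space $E'/sE'=E/tE$ is a quotient of $P/\m P\subseteq\m/\m^2$, and $v$ acts on it as $v^0$. Let $\psi$ be a character of $T'$. On the $\psi$-weight space of $E'$, the characteristic polynomial of $v$ equals that of $\theta$ on the $\psi$-weight space of $\m_A/\m_A^2$. Reducing modulo $s$, we see that its only root is $\langle\psi,\vartheta\rangle$. Hence $\theta$ and $\vartheta$ take the same value in $k$ on every irreducible element of $\Sigma$. These elements generate $M$, so $\theta=\vartheta$ in $N\otimes k$.
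\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{thm:admissible}]
Let $T'$ be extremal and use Notation \ref{not:slice}. By Proposition \ref{prop:slice}, $w$ is a cocharacter of $T'$. It has positive weights on $\m_A$, hence on $x_2,\dots,x_n$, and weight zero on $t$. Therefore the fixed locus of $T'$ is the curve $V(P)$. Moreover, the cone $\Gamma$ generated by the $T$-weights of $R$ is strictly convex, and the weight of $t$ spans an extremal ray of $\Gamma$. The direct sum of the weight spaces of $R$ is the finitely generated subalgebra $R^{\gr}=k[x_1,\dots,x_n]$.

Every $T$-stable irreducible curve $\gamma$ is fixed by a subtorus of codimension at most one. This subtorus is extremal, because extremal subtori have codimension one. So the preceding paragraph gives a homogeneous element $t_\gamma\in\m$ which is nonzero on $\gamma$ and whose weight spans an extremal ray of $\Gamma$. The ray determines the subtorus, and hence $\gamma$. The common zero locus of the $t_\gamma$ contains no stable curve, so $R^{\gr}/(t_\gamma)_\gamma$ is finite-dimensional.

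Now fix one extremal $T'$, and suppose that $M'\ne0$. By Proposition \ref{prop:slice} and $(*)$, there is a two-dimensional face $\Phi$ of $\sigma^\vee$ whose span meets $M'$ nontrivially. The $z_j$ are homogeneous for the positive grading $w$, so $k[z_2,\dots,z_n]=k[\Sigma]$. Let $D$ be the image of the homomorphism
\[
R^{\gr}\subseteq R^{\gr}[s^{\pm1}]=k[\Sigma][s^{\pm1}]\longrightarrow k[\Phi\cap M][s^{\pm1}].
\]
The target is finite over $D[1/t]$, so $\dim D=3$. By the choice of $\Phi$, the $T$-weights of $D$ lie in a plane. A plane contains at most two extremal rays of $\Gamma$, so at most two of the $t_\gamma$ are nonzero in $D$. They generate a proper ideal of finite colength, which contradicts Krull's height theorem.

Thus $M'=0$. So $\dim T'=\dim A=d-1$ and $\dim T=d$, and $R$ is toric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:section}(1) and Theorem \ref{thm:admissible} give (1)$\Rightarrow$(2). Conversely, $W_2(k)[[\Sigma]]$ carries the Frobenius lifting $\chi^m\mapsto\chi^{pm}$.

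If $A$ is toric with cone $\sigma$ and $g=\chi^m\ne1$, then $A[[x,y]]/(xy-g)$ is toric with cone
\[
\{(\nu,a):\nu\in\sigma,\ 0\le a\le\langle m,\nu\rangle\}.
\]
This gives (3)$\Rightarrow$(2). Nakajima's theorem (\cite{Nak}; see also \cite[Section 4]{DHZ}) says that the cone of a toric complete intersection of positive dimension is obtained from a ray by iterating this construction. The ground field plays no role, since the minimal number of binomial relations depends only on the monoid.

For normal $A$ and $0\ne g\in\m_A$, the ring $A[[x,y]]/(xy-g)$ is regular in codimension two if and only if $A$ is so and $A/(g)$ is reduced. Indeed, it is faithfully flat over $A$, with regular fibres outside $x=y=0$. The primes of height at most two containing $x$ and $y$ correspond to the minimal primes $\mathfrak p$ of $g$. Such a prime is a regular point exactly when $g$ is a uniformizer of $A_{\mathfrak p}$. This proves (2)$\Rightarrow$(3).
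\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The first singular ring in the construction of Theorem \ref{thm:main}(3) has an equation $xy=z_1\cdots z_i$ with $i\ge2$, so it is singular in codimension three. The same then holds for its faithfully flat extension $R$.

A singular toric hypersurface is defined by a binomial $x^\alpha-y^\beta$ in disjoint sets of variables, both terms having degree at least two. Let $y_iy_j$ divide $y^\beta$, where possibly $i=j$. If $\alpha_1\ge2$, the hypersurface is singular along $x_1=y_i=y_j=0$, which has codimension at most two in it. By symmetry, both monomials are squarefree.
\end{proof}

\section{Hypersurfaces of the form \texorpdfstring{$xy-g$}{xy-g}}

Let $B=k[[z_1,\dots,z_n]]$. For $0\ne g\in\m_B$, put $R_g=B[[x,y]]/(xy-g)$. Let $\Gm$ act trivially on $B$ and with weights $1,-1$ on $x,y$. For $i\ge0$, the spaces of weights $i$ and $-i$ are $x^iB$ and $y^iB$. Given a Cartier section $\xi$ of $B$, write
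\[
\gamma(f)=\xi(\dlog f)-\dlog f.
\]
Then $\gamma(ff')=\gamma(f)+\gamma(f')$, and $\gamma(f)$ is regular wherever $f$ is a unit.

\begin{lem}\label{lem:nc}
Let $0\ne D\in\m_B$ be reduced. If $\gamma(D)\in\Omega_B$ for some Cartier section of $B$, then $D$ is a unit times a product of members of a regular system of parameters.
\end{lem}

\begin{proof}
The form $\gamma(D)$ is closed and killed by the Cartier operator, so $\gamma(D)=db$ with $b\in B$. The formulas
\[
\xi(dx)=x^{p-1}dx+d(x^pb),\qquad\xi(dy)=y^{p-1}dy
\]
respect the relation $y\,dx+x\,dy=dD$, so they extend $\xi$ to a Cartier section of $R_D$. This ring is regular in codimension two, as we saw in the proof of Theorem \ref{thm:main}. By Theorem \ref{thm:admissible} and Lemma \ref{lem:tori}(1), it is toric with a torus containing $\Gm$.

The invariant ring $B=R_D^{\Gm}$ is then toric and regular, so its monomials are the monomials in a regular system of parameters. The principal ideal $DB$ is the product of the spaces of weights $1$ and $-1$. It is therefore stable under the torus, and so it is generated by a monomial.
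\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:xy}]
The reduction to a reduced divisor and the lifting in the converse direction follow \cite[Section 6]{KT}.

Suppose that $R_g$ is $F$-liftable, and take a $\Gm$-equivariant Cartier section $\xi$. It restricts to a Cartier section on $\Omega_B\subseteq\Omega_{R_g}$. There are $b,b'\in B$ with $\xi(dx)=x^{p-1}dx+x^pdb$ and $\xi(dy)=y^{p-1}dy+y^pdb'$. Hence $\gamma(g)=d(b+b')$ is regular.

Let $D$ be the product of the distinct prime factors of $g$ whose multiplicity is prime to $p$. If $f$ is such a factor, of multiplicity $i$, then $i\gamma(f)=\gamma(g)-\gamma(g/f^i)$ is regular at $(f)$. So $\gamma(D)$ is regular at every prime of height one, and $\gamma(D)\in\Omega_B$. Either $D=1$ or Lemma \ref{lem:nc} applies. In both cases $g$ has the stated form.

Conversely, absorb $u$ into $x$, lift $H$ to $\widetilde H\in W_2(k)[[z_1,\dots,z_n]]$, and put $\tilde g=\widetilde H^pz_1^{a_1}\cdots z_n^{a_n}$. The Frobenius lifting that raises the variables to the $p$-th power sends $\tilde g$ to $\tilde g^p$, because elements congruent modulo $p$ have equal $p$-th powers modulo $p^2$. So it preserves the ideal $(xy-\tilde g)$.
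\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nc}]
Let $f$ be a local equation of $D$ at a closed point, and let $\xi=d\widetilde F/p$. At a generic point of $D$, an equation $\tilde f$ of the lifted divisor satisfies $\widetilde F(\tilde f)=\tilde f^p(1+pb)$ for some $b$. Hence $\gamma(f)$ is regular in codimension one, and so it is regular. The element $f$ remains reduced in the completed local ring, where Lemma \ref{lem:nc} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Here $n=3$, $g=H^p$ and $R=R_g$. The ring $R$ is $F$-liftable by Theorem \ref{thm:xy}, and $R[1/x]$ is regular. For large $q=p^h$, the term $x^{q-1}y^{q-2}g$ shows that
\[
x(xy-g)^{q-1}\notin(x^q,y^q,z_1^q,z_2^q,z_3^q).
\]
So $R$ is strongly $F$-regular by Glassbrenner's criterion \cite{Gla}. In particular, it is a direct summand of every module-finite extension \cite{HH}.

Toric rings have finite $F$-representation type \cite{SV}: only finitely many indecomposable modules occur as summands of their iterated Frobenius pushforwards. If $R$ had a finite toric extension, the Krull--Schmidt theorem would give the same property for $R$. Only finitely many indecomposable $B$-modules would then occur in the modules
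\[
F_*^hR/(x,y)F_*^hR=F_*^h\bigl(R/(x^q,y^q)\bigr)\cong\bigoplus_{|i|<q}F_*^h\bigl(B/(g^{q-|i|})\bigr).
\]
One summand is $F_*^h(B/(H^p))\cong F_*^{h-1}(B/(H))^{\oplus p^3}$. On the ordinary elliptic curve defined by $H$, the pushforward $F_*^{h-1}\mathcal O$ is the direct sum of the $p^{h-1}$ line bundles of order dividing $p^{h-1}$. Their completed section modules are pairwise nonisomorphic indecomposable summands of $F_*^{h-1}(B/(H))$. As $h$ is arbitrary, this is a contradiction.
\end{proof}

\begin{thebibliography}{BTLM97}

\bibitem[AWZ21]{AWZ}
P.~Achinger, J.~Witaszek and M.~Zdanowicz, \emph{Global Frobenius liftability I}, J. Eur. Math. Soc. \textbf{23} (2021), 2601--2648.

\bibitem[Bor91]{Bor}
A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[BTLM97]{BTLM}
A.~Buch, J.~F.~Thomsen, N.~Lauritzen and V.~Mehta, \emph{The Frobenius morphism on a toric variety}, Tohoku Math. J. \textbf{49} (1997), 355--366.

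\bibitem[DHZ01]{DHZ}
D.~I.~Dais, C.~Haase and G.~M.~Ziegler, \emph{All toric local complete intersection singularities admit projective crepant resolutions}, Tohoku Math. J. \textbf{53} (2001), 95--107.

\bibitem[Dem70]{Dem}
M.~Demazure, \emph{Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{3} (1970), 507--588.

\bibitem[Gla96]{Gla}
D.~Glassbrenner, \emph{Strong $F$-regularity in images of regular rings}, Proc. Amer. Math. Soc. \textbf{124} (1996), 345--353.

\bibitem[HH94]{HH}
M.~Hochster and C.~Huneke, \emph{Tight closure of parameter ideals and splitting in module-finite extensions}, J. Algebraic Geom. \textbf{3} (1994), 599--670.

\bibitem[Kol13]{Kol}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[KSW25]{KSW}
T.~Kawakami, S.~Sarkar and J.~Witaszek, \emph{Frobenius liftable hypersurfaces}, arXiv:2507.12198.

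\bibitem[KT24]{KTs}
T.~Kawakami and T.~Takamatsu, \emph{On Frobenius liftability of surface singularities}, arXiv:2402.08152.

\bibitem[KT26a]{KTc}
T.~Kawakami and T.~Takamatsu, \emph{A cusp surface singularity is Frobenius liftable}, arXiv:2608.00644.

\bibitem[KT26b]{KT}
T.~Kawakami and T.~Takamatsu, \emph{Frobenius liftability of isolated complete intersections}, arXiv:2610.18221.

\bibitem[KW24]{KW}
T.~Kawakami and J.~Witaszek, \emph{Higher $F$-injective singularities}, arXiv:2412.08887.

\bibitem[Mat86]{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Miy25]{Miy}
T.~Miyamoto, \emph{Hasse--Schmidt derivations and locally trivial deformations in positive characteristic}, arXiv:2509.00887.

\bibitem[Nak86]{Nak}
H.~Nakajima, \emph{Affine torus embeddings which are complete intersections}, Tohoku Math. J. \textbf{38} (1986), 85--98.

\bibitem[Ste68]{Ste}
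R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

\bibitem[SV97]{SV}
K.~E.~Smith and M.~Van den Bergh, \emph{Simplicity of rings of differential operators in prime characteristic}, Proc. London Math. Soc. \textbf{75} (1997), 32--62.

\bibitem[Zda18]{Zda}
M.~Zdanowicz, \emph{Liftability of singularities and their Frobenius morphism modulo $p^2$}, Int. Math. Res. Not. (2018), 4513--4577.

\end{thebibliography}
\end{document}
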